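\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\nh}{\nabla_h}
\newcommand{\be}{\mathbf e}
\newcommand{\ddt}{\frac{d}{dt}}

\title{Global solutions of the strongly stratified 3D periodic Boussinesq system
under weak or partial dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Boussinesq system at small Froude number on a three-dimensional torus, with
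viscosity $\nu(-\Delta)^\alpha$ and density diffusion $\nu'(-\Delta)^\beta$. On every torus,
large data of critical regularity generate global solutions as soon as \emph{one} of the two
orders is at least $1/2$; the other may be arbitrarily small. For data in $H^s$, $s>7/2$, the
density diffusion may be absent. On almost every torus any positive order suffices. After
filtering, the solutions converge to those of the limit system uniformly on $\R_+$. Below $1/2$
this fails on suitable tori in the presence of a force of any prescribed Sobolev regularity, and
below $1/3$ it fails without a force.
\end{abstract}
\maketitle

\section{Introduction.}

This article is about strong solutions $V^\eps=(v^\eps,\theta^\eps)$ of
\begin{equation}\label{PBS}\tag{PBS$_\eps$}
\left\{\begin{aligned}
&\partial_tv^\eps+v^\eps\cdot\nabla v^\eps+\nu(-\Delta)^\alpha v^\eps
 -\tfrac1\eps\theta^\eps e_3=-\nabla\Phi^\eps+F^\eps_v,\\
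&\partial_t\theta^\eps+v^\eps\cdot\nabla\theta^\eps+\nu'(-\Delta)^\beta\theta^\eps
 +\tfrac1\eps v_3^\eps=F^\eps_\theta,\\
&\operatorname{div}v^\eps=0,\qquad V^\eps|_{t=0}=V_0^\eps,
\end{aligned}\right.
\end{equation}
on $\T^3=\prod_{i=1}^3\R/2\pi a_i\mathbb Z$, when the Froude number $\eps$ is small. Here
$\nu>0$, $\nu'\ge0$ and $\alpha,\beta\in(0,1]$.

For $\alpha=\beta=1$, $\nu'>0$ and no force, Scrobogna \cite{S} proved that the solution is
global for small $\eps$ and converges, once its oscillations are filtered, to the solution of a
limit system. His theorem concerns almost every torus and data in $H^s$, $s>1/2$, with zero
horizontal average and some additional anisotropic regularity. We remove these restrictions,
and we determine how much dissipation such a theorem requires.

\subsection{Notation.}
We write $x=(x_h,x_3)$ and use the index $h$ for horizontal components and operators. The
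horizontal average of $f$ is $\underline f(x_3)$. All fields $V=(v,\theta)$, forces included,
are real and have zero mean on $\T^3$, and their first three components are divergence-free.
The Leray projector $\PP$ acts on these three components. Wave vectors belong to
$\mathcal Z=\prod a_i^{-1}\mathbb Z$, and the measure of $\T^3$ is normalized. We put
$\Lambda=(-\Delta)^{1/2}$ and $\|V\|_\sigma=\|\Lambda^\sigma V\|_{L^2}$, with scalar product
$(\cdot|\cdot)_\sigma$. Constants may depend on the torus, on $\nu,\nu'$ and on the exponents,
but never on $\eps$.

When $\nu'=0$ we agree that $\beta=\alpha$. Set $\alpha_-=\min(\alpha,\beta)$ and
$\alpha_+=\max(\alpha,\beta)$. Throughout the paper
\begin{equation}\label{sm}
s\ge\tfrac52-2\alpha_-\ \text{ if }\nu'>0,\qquad s>\tfrac72\ \text{ if }\nu'=0,\qquad
m\ge\max(s+1,7).
\end{equation}
On a time interval $I$ the solution space is
\[
\cE^s(I)=\mathcal C_b(I;H^s)\cap L^2(I;H^{s+\alpha_-})\ \text{ if }\nu'>0,\qquad
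\cE^s(I)=\mathcal C_b(I;H^s)\ \text{ if }\nu'=0 .
\]
Forces belong to $L^2(0,1;H^m)$ and vanish for $t>1$.

Internal waves have frequency $\omega(k)=|k_h|/|k|$. The torus is \emph{non-resonant} if
$\omega(k)+\omega(l)\neq\omega(k+l)$ for all $k,l\in\mathcal Z$ with $k_h,l_h,k_h+l_h\ne0$.
Given $a_1,a_2$, this holds for all but countably many $a_3$. Indeed, for fixed integer indices
the difference of the two sides is analytic in $a_3$ and tends to $1$ as $a_3\to\infty$.

\subsection{Results.}
The unitary wave group $\cL$ and the limit system \eqref{S0} are defined in Sections
\ref{sec:lin} and \ref{sec:filt}. Our only structural hypothesis is
\begin{equation}\label{H}\tag{H}
\alpha_+\ge\tfrac12,\quad\text{or the torus is non-resonant.}
\end{equation}

\begin{theorem}\label{thm:limit}
Assume \eqref{H}. For every $V_0\in H^s$ and every force $F$, the limit system has a unique
solution $U\in\cE^s(\R_+)$. As $t\to\infty$ it converges in $H^s$ to a state
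$\Theta_\infty=(0,\vartheta_\infty(x_3))$, which vanishes if $\nu'>0$.
\end{theorem}

The main result is the following one.

\begin{theorem}\label{thm:main}
Assume \eqref{H}. Let $V_0^\eps\to V_0$ in $H^s$, and let
$\cL(t/\eps)F^\eps\rightharpoonup F$ weakly in $L^2(0,1;H^m)$ (for instance $F^\eps=0$). Then,
for small $\eps$, \eqref{PBS} has a unique solution $V^\eps\in\cE^s(\R_+)$, and
\[
V^\eps-\cL(-t/\eps)U\longrightarrow0\quad\text{in }\cE^s(\R_+).
\]
The threshold on $\eps$ and the bound on $V^\eps$ are uniform for data in a compact subset of
$H^s$ and arbitrary forces in a bounded subset of $L^2(0,1;H^m)$.
\end{theorem}

For $\alpha=\beta=1$ and $\nu'>0$ this is the theorem of \cite{S} on every torus and for all
data in $H^{1/2}$. It also covers, on every torus, ordinary heat conduction with a viscosity of
arbitrarily small order, and the viscosity $\nu\Lambda$ with no conduction at all.

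The number $1/2$ in \eqref{H} cannot be lowered. In the next statement the norm is $+\infty$ by
convention if the solution does not exist up to time $1$.

\begin{theorem}\label{thm:sharp}
Let $s,m$ satisfy \eqref{sm}. In each of the following cases there is a torus on which
$\|V^\eps\|_{\cE^s([0,1])}\to\infty$ as $\eps\to0$.
\begin{enumerate}
\item[(i)] $\alpha_+<1/2$, for a suitable fixed trigonometric polynomial $V_0$ and
$F^\eps=\cL(-t/\eps)F$, with $\|F\|_{L^\infty(0,1;H^m)}\le1$.
\item[(ii)] $\alpha_+<1/3$, for a suitable fixed $V_0\in\mathcal C^\infty$ and $F^\eps=0$.
\end{enumerate}
\end{theorem}

Thus \emph{the conclusion of Theorem \ref{thm:main} holds on every torus if and only if
$\alpha_+\ge1/2$}. We do not decide whether its unforced version holds on every torus for
$1/3\le\alpha_+<1/2$. Theorem \ref{thm:sharp} comes from a blow-up of the limit system, and does
not assert a blow-up for fixed $\eps$. We do not claim that the index $7/2$ is optimal.

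The paper is organized as follows.
\begin{itemize}
\item Sections \ref{sec:lin} and \ref{sec:filt} introduce the waves and prove convergence for as
long as the limit solution exists.
\item Section \ref{sec:limit} splits the limit system into a kernel part and an oscillating part.
\item Section \ref{sec:global} proves Theorem \ref{thm:limit}. The main point is that the
convolution restricted to resonant triads is bounded on $\ell^2\times\ell^2\times\ell^2$.
\item Section \ref{sec:conv} treats large times and proves Theorem \ref{thm:main}.
\item Section \ref{sec:sharp} constructs an infinite chain of resonant triads and proves Theorem
\ref{thm:sharp}.
\end{itemize}

\subsection{Motivation and previous works.}
An internal wave exchanges kinetic and potential energy on the time scale $\eps$. It therefore
feels the stronger of the two dissipations. The remaining motion is layered, and its vorticity
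obeys a maximum principle. This explains why only $\alpha_+$ appears in \eqref{H}.

The filtering method is due to Schochet \cite{Sch}, and in the parabolic setting to Gallagher
\cite{G}. The stratified limit equations go back to Embid and Majda \cite{EM}. Babin, Mahalov
and Nicolaenko \cite{BMN,BMN2} treated resonant tori, for rotating and for rotating stratified
fluids. They showed that the resonant convolution is no worse than a two-dimensional one, which
is just enough for the full Laplacian; see \cite{CDGG} for critical data. Ngo and Scrobogna
\cite{NS} considered \eqref{PBS} with $\alpha=1$ and $\nu'=0$, on arbitrary tori and with
nonzero horizontal averages. They take $s>9/2$ and obtain convergence in $H^{s-2}$, locally in
time. The closest result we know on fractional dissipation is that of Kishimoto and Yoneda
\cite{KY} for rotating fluids. It uses a divisor bound, and requires $\alpha>3/4$ and rational
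squared aspect ratios.

We count resonances instead with the incidence theorem of Fox, Pach, Sheffer, Suk and Zahl
\cite{F}, in the sharpened form of Tidor and Yu \cite{TY}. Our treatment of $\nu'=0$ uses decay
with loss of derivatives, as in \cite{E,CCL}, and time averages of the dissipation, as in
\cite{Pk}. The idea of isolating a chain of ordinary differential equations inside a resonant
system is taken from \cite{CKSTT}. The successive energy transfers of Section \ref{sec:forced}
are inspired by Tao \cite{T}, and the use of a small force to seed a viscous cascade by Palasek
\cite{Pa}.

\section{The linear problem.}\label{sec:lin}

Let $\mathcal A(v,\theta)=(-\theta e_3,v_3)$ and $\cL(t)=e^{t\PP\mathcal A}$. Then
$(v,\theta)=\cL(-t)V_0$ solves
\begin{equation}\label{lin}
\partial_tv=\PP(\theta e_3),\qquad\partial_t\theta=-v_3 .
\end{equation}
For $k_h\neq0$ put
\[
\be(k)=\Big(-\frac{k_3k_h}{|k||k_h|},\ \omega(k)\Big),\qquad
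e^\pm(k)=\frac1{\sqrt2}\big(\be(k),\pm i\big).
\]
The projection of $e_3$ on $k^\perp$ is $\omega(k)\be(k)$. Hence
$e^\pm(k)e^{i(k\cdot x\pm\omega(k)t)}$ solves \eqref{lin}, and divergence-free fields satisfy
\begin{equation}\label{v3}
|\hat v_3(k)|\le\omega(k)|\hat v(k)| .
\end{equation}
The modes $e^\pm(k)e^{ik\cdot x}$ span the \emph{oscillating} fields, those with
$\operatorname{curl}_hv_h=0$ and zero horizontal average. Their orthogonal complement is
$\ker\PP\mathcal A$. Every field thus has an orthogonal decomposition
\begin{equation}\label{dec}
U=\bar U+\Theta+W,\qquad\bar U=(u,0,0),\quad\operatorname{div}_hu=0,\qquad
\Theta=(0,\vartheta(x_3)),
\end{equation}
with $W$ oscillating. We label the oscillating modes by points of the symmetric set
\[
\Sigma=\{(\xi,\tau)\in\R^3\times\R:\ \xi_h\neq0,\ |\tau|=\omega(\xi)\},
\]
so that $\cL(-t)W=\sum_{z=(k,\tau)\in\Sigma,\,k\in\mathcal Z}W_ze^{i(k\cdot x+\tau t)}$.
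A \emph{triad} is a triple in $\Sigma$ with $z_1+z_2+z_3=0$. On a non-resonant torus no triad
has its wave vectors in $\mathcal Z$.

\section{The filtered limit.}\label{sec:filt}

Put $B(V,V')=\PP(v\cdot\nabla V')$, $\D V=(\nu\Lambda^{2\alpha}v,\nu'\Lambda^{2\beta}\theta)$ and
\[
\cQ_t(U,U')=\cL(t)B(\cL(-t)U,\cL(-t)U'),\qquad\D_t=\cL(t)\D\cL(-t).
\]
In terms of $U^\eps=\cL(t/\eps)V^\eps$, the system reads
\begin{equation}\label{Se}\tag{$\mathcal S_\eps$}
\partial_tU^\eps+\cQ_{t/\eps}(U^\eps,U^\eps)+\D_{t/\eps}U^\eps=\cL(t/\eps)F^\eps .
\end{equation}
Let $\cM=\lim_{T\to\infty}T^{-1}\int_0^Tdt$, taken on each Fourier coefficient. Set
$\cQ=\cM\cQ_t$ and $\bar\D=\cM\D_t$. Thus $\cQ$ retains the interactions in which the output
frequency is the sum of the input frequencies. The limit system is
\begin{equation}\label{S0}\tag{$\mathcal S_0$}
\partial_tU+\cQ(U,U)+\bar\D U=F,\qquad U|_{t=0}=V_0 .
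\end{equation}

\subsection{Uniform bounds.}
A \emph{weight} is a function $\mu>0$ with $1\le\mu(r')/\mu(r)\le(r'/r)^m$ for $0<r\le r'$. We
write $\mu_k=\mu(|k|)$ and $\|V\|_\mu=\|\mu(\Lambda)V\|_0$, and define $\cE^\mu$ by replacing
$\Lambda^s$ with $\mu(\Lambda)$ in $\cE^s$. Since $\hat v_k\cdot l=-\hat v_k\cdot n$ when
$k+l+n=0$,
\begin{equation}\label{sym}
(v\cdot\nabla f|f)_\mu=\frac i2\sum_{k+l+n=0}(\hat v_k\cdot l)(\mu_n^2-\mu_l^2)\hat f_l\hat f_n .
\end{equation}
For $|l|\le|n|$ we have
$|l|(\mu_n^2-\mu_l^2)\le2m\mu_n^2|l|(1-|l|/|n|)\le2m\mu_n^2\min(|k|,|l|)$. The two longest of the
three vectors have comparable lengths. After relabelling we get
\begin{equation}\label{tame0}
|(B(V,V)|V)_\mu|\le C\sum_{\substack{k+l+n=0\\|k|\le|l|\le|n|}}
|k|\,\mu_l\mu_n|\hat V_k||\hat V_l||\hat V_n| .
\end{equation}
Now $\sum_{|k|\le R}|k||\hat V_k|$ is bounded by $CR^{\alpha_-}\|V\|_{5/2-\alpha_-}$, and also by
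$C\|V\|_3$. Decomposing dyadically in $|l|\sim|n|$ gives the first of the inequalities
\begin{align}
|(B(V,V)|V)_\mu|&\le C\|V\|_\mu\min\big\{\|V\|_{\frac52-\alpha_-}\|\Lambda^{\alpha_-}V\|_\mu,\
\|V\|_3\|V\|_\mu\big\},\label{tame}\\
|(B(V,V')|V'')_0|&\le C\|V\|_0\min\big\{\|V'\|_{\frac52-\alpha_-}\|V''\|_{\alpha_-},\
\|V'\|_3\|V''\|_0\big\}.\label{diff}
\end{align}
The second follows from the H\"older and Sobolev inequalities. Both pass to $\cQ_t$ by
unitarity and to $\cQ$ by averaging, as does $(B(V,V')|V')_0=0$. Set
\[
\cN(U)=\|U\|^2_{5/2-\alpha_-}\ \text{ if }\nu'>0,\qquad\cN(U)=\|U\|_3\ \text{ if }\nu'=0 .
\]

\begin{prop}\label{prop:local}
For a datum in $H^s$ and a right-hand side $F$, each of \eqref{Se} and \eqref{S0} has a unique
maximal solution $U$, which lies in $\cE^s([0,T])$ for $T<T^\star$. If $T^\star<\infty$ then
$\int_0^{T^\star}\cN(U)=\infty$. For every weight and every $I=[t_0,t_1]\subset[0,T^\star)$,
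\begin{equation}\label{gron}
\|U\|^2_{\cE^\mu(I)}\le C\Big(\|U(t_0)\|_\mu^2+\int_I\|F\|^2_\mu\Big)\exp\Big(C\int_I\cN(U)\Big).
\end{equation}
\end{prop}

\begin{proof}
If $\nu'>0$, the dissipation controls $\|\Lambda^{\alpha_-}U\|^2_\mu$. So in both cases
\eqref{gron} follows from \eqref{tame} and Gronwall's lemma. The computation is legitimate for
the bounded weights $\min(\mu,\mu(R))$: the sums converge absolutely, by the proof of
\eqref{diff} applied to the moduli of the Fourier coefficients. We then let $R\to\infty$.
Uniqueness follows from an $L^2$ estimate based on \eqref{diff}.

For existence we use a frequency envelope. Given a compact set $K\subset H^s$, choose
$R_{j+1}\ge2R_j$ such that $\sum_{|k|\ge R_j}|k|^{2s}|\hat V_k|^2\le8^{-j}$ on $K$. Let
$\varphi=1$ on $(0,R_0]$ and $\varphi(R_j)=2^j$, with $\log\varphi$ affine in $\log r$ in
between. Then $\mu=r^s\varphi(r)$ is a weight, and $\|\cdot\|_\mu$ is bounded on $K$. A bound
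$\|U\|_{\cE^\mu([0,T])}\le A$ has two consequences.
\begin{enumerate}
\item[(a)] The frequencies $|k|>R$ contribute at most $A/\varphi(R)$ to the $\cE^s$ norm. Hence,
by \eqref{sm}, $\int_0^T\cN(U)\le1/2$ if $T$ is small in terms of $A$ and $\mu$.
\item[(b)] The equation gives $|\partial_t\hat U_k|\le C_{k,A}(1+\|F\|_0)$, so each Fourier
coefficient is equicontinuous.
\end{enumerate}
The Galerkin approximations obtained by truncation to balls satisfy \eqref{gron}. By (a) and a
continuity argument, they are bounded in $\cE^\mu([0,T])$ for a time $T$ that depends only on
$\mu$, $\|V_0\|_\mu$ and the norm of $F$. By (a) and (b), a subsequence converges in
$\cE^s([0,T])$ to a solution. Finally, if $T^\star$ and $\int_0^{T^\star}\cN(U)$ are both finite,
then $\|U\|_\mu$ stays bounded and the solution can be continued.
\end{proof}

\subsection{Convergence on bounded intervals.}
The next statement does not use \eqref{H}.

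\begin{prop}\label{prop:finite}
Let the data and forces converge as in Theorem \ref{thm:main}, and let $T$ be smaller than the
lifespan of $U$. Then $U^\eps$ exists on $[0,T]$ for small $\eps$, and $U^\eps\to U$ in
$\cE^s([0,T])$.
\end{prop}

\begin{proof}
It suffices to prove this along a subsequence of any given sequence $\eps\to0$. Choose $\mu$ as
above for the compact set formed by the data and their limit. Let $T_\eps$ be the largest
$t\le T$ with $\int_0^t\cN(U^\eps)\le1+\int_0^T\cN(U)$. By Proposition \ref{prop:local},
$U^\eps$ exists beyond $T_\eps$ and is bounded in $\cE^\mu([0,T_\eps])$. By (a) and (b) we may
assume that $T_\eps\to T_0$ and that $U^\eps(\min(t,T_\eps))\to\tilde U$ in
$\mathcal C([0,T];H^s)$. Fatou's lemma gives $\tilde U\in\cE^\mu([0,T_0])$.

Integrate the equation for one Fourier coefficient up to a time $t<T_0$. Replacing $U^\eps$ by
$\tilde U$ produces an error $o(1)$. The resulting series is dominated by a summable one which
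does not depend on $\eps$. Each of its terms with a nonzero phase tends to zero by the
Riemann--Lebesgue lemma. So $\tilde U$ solves \eqref{S0}, and $\tilde U=U$ on $[0,T_0]$.
Together with (a), this gives $\|U^\eps-U\|_{\cE^s([0,T_\eps])}\to0$. Therefore
$\int_0^{T_\eps}\cN(U^\eps)\le\int_0^T\cN(U)+o(1)$, which forces $T_\eps=T$.
\end{proof}

\section{The limit system.}\label{sec:limit}

The following decoupling is known for ordinary dissipation \cite{EM,S,NS}. We give a short proof
in physical space.

\begin{prop}\label{prop:split}
In the decomposition \eqref{dec}, the system \eqref{S0} reads
\begin{gather}
\partial_tu+u\cdot\nh u+\nu\Lambda^{2\alpha}u=-\nh\bar p+F_u,\qquad
\partial_t\vartheta+\nu'\Lambda^{2\beta}\vartheta=F_\vartheta,\label{slow}\\
\partial_tW+\cQ(\bar U,W)+\cQ(W,\bar U+\Theta)+\cQ(W,W)+d(\Lambda)W=F_W,\label{fast}
\end{gather}
where $d(r)=\frac12(\nu r^{2\alpha}+\nu'r^{2\beta})$ and $F_u,F_\vartheta,F_W$ are the components
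of $F$. Moreover $(\cQ(W,\Theta)|W)_\mu=0$ for every weight.
\end{prop}

\begin{proof}
The operator $\D$ preserves the kernel, and its diagonal entries on the unit vectors $e^\pm(k)$
equal $d(|k|)$. (The factor $\frac12$ is missing in \cite{S}.) Since frequencies add, $\cQ$ maps
two kernel fields to the kernel, and a kernel field and an oscillating one to an oscillating
field. Also $B(\Theta,\cdot)=0$ and $B(\bar U,\Theta)=0$. It remains to see that $\cQ(W,W)$ is
oscillating.

We may assume that $W$ is a trigonometric polynomial. Let $(v,\theta)=\cL(-t)W$ and
$Y=\partial_3v_h-\nh v_3$. By \eqref{lin}, $\partial_tY=-\nh\theta$. As
$\operatorname{curl}_hv_h=0$,
\[
v\cdot\nabla v_h=\tfrac12\nh|v|^2+v_3Y=\tfrac12\nh(|v|^2-\theta^2)-\partial_t(\theta Y),\qquad
v_3\theta=-\tfrac12\partial_t\theta^2 .
\]
So $\cM[v\cdot\nabla v_h]$ is a horizontal gradient, and
$\cM[\underline{v\cdot\nabla\theta}]=\partial_3\cM[\underline{v_3\theta}]=0$. This says that
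$\cQ(W,W)$ is orthogonal to the kernel.

The map $W\mapsto\cQ(W,\Theta)$ preserves $k_h$ and the frequency, hence $|k|$. It is therefore
enough to prove the last assertion for $\mu=1$, where the scalar product equals
$\int\partial_3\vartheta\,\cM[v_3\theta]=0$.
\end{proof}

Consequently, even if $\nu'=0$, the field $Z=\bar U+W$ satisfies
\begin{equation}\label{Z}
\ddt\|Z\|_\mu^2+c\|\Lambda^{\alpha_-}Z\|_\mu^2\le
C\|Z\|^2_{\frac52-\alpha_-}\|Z\|_\mu^2+C\|F\|_\mu^2 .
\end{equation}
As before, this is first applied with bounded weights. Each application gains $\alpha_-$
derivatives at almost every later time, so $Z\in L^\infty_{\rm loc}((0,T^\star);H^7)$.

\section{Global existence for the limit system.}\label{sec:global}

Fix $t_0\in(0,T^\star)$. In this section the constants in estimates for $U$ may depend on
$U(t_0)$ and $F$.

\subsection{The kernel part.}

\begin{prop}\label{prop:kernel}
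For every $\alpha\in(0,1]$ we have $\|u(t)\|_6\le Ce^{-ct}$ on $[t_0,T^\star)$.
\end{prop}

\begin{proof}
Let $\mathcal T=\partial_t+u\cdot\nh+\nu\Lambda^{2\alpha}$. Functions $\phi$ of zero mean satisfy
\begin{equation}\label{nash}
\|\phi(t)\|_{L^\infty}\le Ce^{-c(t-t_0)}\|\phi(t_0)\|_{L^\infty}
+C\int_{t_0}^te^{-c(t-t')}\|\mathcal T\phi(t')\|_{L^\infty}dt',
\end{equation}
with constants independent of $u$. This is Nash's argument \cite{N}. The propagator of
$\mathcal T$ and its adjoint contract $L^\infty$, by the maximum principle \cite{CC}, and hence
$L^1$. The energy identity and the inequality
$\|\phi\|_0^{2+4\alpha/3}\le C\|\phi\|_\alpha^2\|\phi\|_{L^1}^{4\alpha/3}$ show that they map
$L^1$ to $L^2$ in unit time, and by duality $L^2$ to $L^\infty$. Finally the $L^2$ norm decays
exponentially.

The vorticity $\zeta=\operatorname{curl}_hu$ satisfies
\[
\mathcal T\zeta=\operatorname{curl}_hF_u,\qquad
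\mathcal T\partial_i\zeta=-\partial_iu\cdot\nh\zeta+\partial_i\operatorname{curl}_hF_u,\qquad
u=\underline u+\nh^\perp\Delta_h^{-1}\zeta,
\]
and $\underline u$ solves a fractional heat equation. Thus
$\|\zeta\|_{L^\infty}+\|\partial_3\underline u\|_{L^\infty}\le Ce^{-ct}$. Put
$G=\|\nh\zeta\|_{L^\infty}$. We use the logarithmic inequality of \cite{BKM} in each horizontal
plane: by a dyadic decomposition,
\[
\|\nh u\|_{L^\infty}\le C\big(J\|\zeta\|_{L^\infty}+2^{-J}G\big)\qquad(J\ge1).
\]
The choice $J=t+\log_2(2+G)$ gives $\|\nh u\|_{L^\infty}\le Ce^{-ct}\log(2+G)$. By \eqref{nash},
\[
G(t)\le C+C\int_{t_0}^te^{-ct'}G\log(2+G)\,dt',
\]
so $G$ is bounded. A second use of \eqref{nash} gives $G\le Ce^{-ct}$.

Next, $\|\partial_3u\|_{L^\infty}\le C\|\partial_3\zeta\|_{L^\infty}+Ce^{-ct}$. Hence
$\|\partial_3u\cdot\nh\zeta\|_{L^\infty}\le Ce^{-ct}(1+\|\partial_3\zeta\|_{L^\infty})$. The same
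two steps show that $\partial_3\zeta$ is bounded, and then that it decays exponentially. We
conclude that $\|\nabla u\|_{L^\infty}\le Ce^{-ct}$. The result follows from the usual estimate
$\ddt\|u\|_6^2+\nu\|u\|^2_{6+\alpha}\le C\|\nabla u\|_{L^\infty}\|u\|_6^2+C\|F\|_6^2$.
\end{proof}

\subsection{The resonant triads.}
The following estimate involves no lattice.

\begin{prop}\label{prop:tri}
There is an absolute constant $C$ such that, for all nonnegative $f,g,h\in\ell^2(\Sigma)$,
\[
\sum_{z_1+z_2+z_3=0}f(z_1)g(z_2)h(z_3)\le C\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2}.
\]
\end{prop}

We shall use the case $d=3$ of the semialgebraic Zarankiewicz bound. It was proved in \cite{F}
with an arbitrarily small loss in the exponent. The loss is removed in \cite{TY}, in Theorem 1.6
and its version for parts of different sizes.

\begin{theorem*}[Fox--Pach--Sheffer--Suk--Zahl, Tidor--Yu]
Let $A,A'\subset\R^3$ be finite. Let $E\subset A\times A'$ be defined by a Boolean combination of
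sign conditions on real polynomials whose degrees add up to at most $D$. If $E$ contains no
product of two sets of cardinality $q$, then
$|E|\le C(D,q)\big((|A||A'|)^{3/4}+|A|+|A'|\big)$.
\end{theorem*}

Its hypothesis fails for triads containing a horizontal wave vector, and these will be treated
separately. Let $\Sigma'=\{(\xi,\tau)\in\Sigma:\xi_3\neq0\}$.

\begin{lemma}\label{lem:free}
There are no sets $A,A'\subset\Sigma'$ of cardinality $1373$ with $A+A'\subset\Sigma'$.
\end{lemma}

\begin{proof}
The set $\Sigma'$ is the relatively open part $\{\xi_h\ne0,\ \xi_3\neq0\}$ of the zero set of
\[
\mathcal R(\xi,\tau)=(1-\tau^2)(\xi_1^2+\xi_2^2)-\tau^2\xi_3^2 .
\]
Suppose that $A,A'$ exist, and define
\begin{align*}
Y'&=\{z':\mathcal R(z')=\mathcal R(z+z')=0\text{ for all }z\in A\}\supset A',\\
Y&=\{z:\mathcal R(z)=\mathcal R(z+z')=0\text{ for all }z'\in Y'\}\supset A .
\end{align*}
An algebraic subset of $\R^4$ defined by equations of degree at most $4$ has at most
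$4\cdot7^3=1372$ connected components \cite{M}. Hence some point of $A$ is not isolated in $Y$,
and some point of $A'$ is not isolated in $Y'$. The Nash curve selection lemma \cite{BCR}
provides nonconstant arcs $\gamma,\gamma'$ near these points, parametrized by analytic algebraic
functions, such that
\[
\gamma\subset\Sigma',\qquad\gamma'\subset\Sigma',\qquad\gamma+\gamma'\subset\Sigma' .
\]
Denote their points by $(\xi,\tau)$ and $(\eta,\sigma)$ respectively.

\emph{Case 1: neither $\tau$ nor $\sigma$ is constant.} On subarcs, $\xi=\xi(\tau)$ and
$\eta=\eta(\sigma)$ are algebraic functions. They continue analytically along all paths in
$\mathbb C$ that avoid a finite set. The identity
$\mathcal R(\xi(\tau)+\eta(\sigma),\tau+\sigma)=0$ persists for every pair of branches. Taking
$\tau+\sigma=\pm1$, we find
\[
\xi_3(\tau)=-\eta_3(1-\tau)=-\eta_3(-1-\tau)
\]
for all branches and all but finitely many $\tau$. So $\xi_3$ is single-valued, hence rational,
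and it has period $2$. It is therefore constant, and $\xi_3+\eta_3\equiv0$. This contradicts
$\gamma+\gamma'\subset\Sigma'$.

\emph{Case 2: one frequency, say $\sigma$, is constant.} We first observe that neither arc lies
in a line $\R\zeta\times\{\text{const}\}$. If $\gamma'$ did, then for $(\xi,\tau)\in\gamma$ the
circular cone $\{\omega=|\tau+\sigma|\}$ would contain a segment of $\xi+\R\zeta$. Such a line
passes through the apex. Thus $\xi,\eta,\xi+\eta$ would be parallel, giving
$|\tau|=|\sigma|=|\tau+\sigma|\neq0$, which is absurd. The same argument applies to $\gamma$.

Let $\psi(\tau)=\tau^2/(1-\tau^2)$, so that $|\xi_h|^2=\psi(\tau)\xi_3^2$ on $\Sigma'$. Put
$K=\psi(\tau+\sigma)$. Subtracting the equations for $\xi+\eta$ and for $\eta$ gives
\begin{equation}\label{cone}
2\xi_h\cdot\eta_h=(K-\psi(\sigma))\eta_3^2+2K\xi_3\eta_3+K\xi_3^2-|\xi_h|^2 .
\end{equation}
If $\eta_3$ were constant, $\eta_h$ would lie on a line and on a circle, and $\gamma'$ would be a
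point. So $\eta_3$ ranges over an interval.

Suppose that $\xi_h$ takes two independent values. By \eqref{cone}, $\eta_h$ is then a real
polynomial of degree at most two in $\eta_3$. The identity $|\eta_h|^2=\psi(\sigma)\eta_3^2$
forces its constant and quadratic coefficients to vanish. This contradicts the observation.

Otherwise $\xi_h=ye$, with $e$ a fixed unit vector and $y\ne0$. Dividing \eqref{cone} by $y$ and
comparing the coefficients of $\eta_3$, we see that $b=K\xi_3/y$ is constant on $\gamma$. Hence
$\psi(\tau+\sigma)^2=b^2\psi(\tau)$. This is not an identity in $\tau$, since only the left side
has double poles. So $\tau$ is constant, and then so is $\xi_3/y$. This again contradicts the
observation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
We may assume that the supports are finite.

\emph{Triads not contained in $\Sigma'$.} A horizontal wave vector has frequency $\pm1$, so the
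three wave vectors of a triad cannot all be horizontal. Hence exactly one is, say the third. Fix
its frequency $\tau_3=\pm1$. The set $\Sigma'$ is a disjoint union of circles $\mathcal O$, on each
of which $(\xi_3,\tau)$ is constant. The circle $\mathcal O$ of $z_1$ determines the circle
$\mathcal O'$ of $z_2$, and conversely. Two circles with distinct centres meet in at most two
points, so each $z_3$ arises from at most two pairs in $\mathcal O\times\mathcal O'$. By the
Cauchy--Schwarz inequality these triads contribute at most
\[
\sqrt2\sum_{\mathcal O}\|f\|_{\ell^2(\mathcal O)}\|g\|_{\ell^2(\mathcal O')}\|h\|_{\ell^2}
\le\sqrt2\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2}.
\]

\emph{Triads in $\Sigma'$.} Once the sign of $\tau$ is fixed, a point of $\Sigma'$ is determined
by $\xi\in\R^3$. The condition $z+z'\in\Sigma'$ then becomes a fixed semialgebraic relation. By
Lemma \ref{lem:free} and the incidence theorem,
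\begin{equation}\label{count}
\#\{(z,z')\in A\times A':z+z'\in\Sigma'\}\le C\big((|A||A'|)^{3/4}+|A|+|A'|\big)
\end{equation}
for finite $A,A'\subset\Sigma'$. Arrange the values of $f$ on $\Sigma'$ in decreasing order. On
the block of points with rank in $[2^i,2^{i+1})$ we have $f\le2^{-i/2}f_i$, where
$\sum f_i^2\le2\|f\|^2_{\ell^2}$. Define $g_j$ and $h_l$ likewise. By symmetry we need only
consider blocks with $i\le j\le l$. Two points of a triad determine the third, so by
\eqref{count} these blocks contribute at most
\[
C\sum_{0\le i\le j\le l}f_ig_jh_l\,2^{-(l-j)/2}\big(2^{-(j-i)/4}+2^{-i/2}\big)
\le C\sup_if_i\sum_{j\le l}2^{-(l-j)/2}g_jh_l .
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{The oscillating part and the proof of Theorem \ref{thm:limit}.}
Apply \eqref{sym} to $\cL(-t)W$ with $\mu=r^3$, and take the mean in $t$. We obtain the bound
\eqref{tame0} for $(\cQ(W,W)|W)_3$, with the sum restricted to triads. On a non-resonant torus
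the sum is empty. On any torus, $|k|\le|k|^{1/2}|l|^{1/2}$ and Proposition \ref{prop:tri} give
\[
|(\cQ(W,W)|W)_3|\le C\|W\|_{1/2}\|W\|_{7/2}\|W\|_3 .
\]
By the Leibniz rule and $H^6\subset W^{4,\infty}$, we have
$|(B(\bar U,W)+B(W,\bar U)|W)_3|\le C\|u\|_6\|W\|_3^2$. This passes to $\cQ$ by averaging. The
term containing $\Theta$ drops out by Proposition \ref{prop:split}. Under either alternative in
\eqref{H}, equation \eqref{fast} therefore yields
\[
\ddt\|W\|_3^2+c\|W\|^2_{3+\alpha_+}\le C\big(\|u\|_6+\|W\|_{\alpha_+}^2\big)\|W\|_3^2+C\|F\|_3^2 .
\]
The $L^2$ balance for $Z$ bounds $\int_0^{T^\star}\|W\|^2_{\alpha_+}$. With Proposition
\ref{prop:kernel} we get $Z\in(L^\infty\cap L^2)([t_0,T^\star);H^3)$. Since $\vartheta$ solves the
linear equation in \eqref{slow}, Proposition \ref{prop:local} gives $T^\star=\infty$. Now
\eqref{Z} with $\mu=r^s$ shows that $Z\in L^2(\R_+;H^{s+\alpha_-})$ and that $\|Z\|_s$ decays
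exponentially. The same is true of $\vartheta$ if $\nu'>0$. If $\nu'=0$, then $\vartheta$ is
independent of time for $t\ge1$. \qed

\section{Convergence as $\eps\to0$ and proof of Theorem \ref{thm:main}.}\label{sec:conv}

It remains to prove that the final state $\Theta_\infty$ is stable, uniformly in $\eps$. The
point requires an argument only when $\nu'=0$, because this state is then large and undamped.

\begin{prop}\label{prop:stab}
Let $\nu'=0$, $F^\eps=0$ and $\Theta=(0,\vartheta(x_3))\in H^s$. If $\eps\le\delta$ and
$\|V(0)-\Theta\|_s\le\delta$, with $\delta$ small, then the solution $V$ of \eqref{PBS} is global.
Moreover $\sup_{t\ge0}\|V(t)-\Theta\|_s=o(1)$ as $\delta\to0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:limit}, $\|U-\Theta_\infty\|_{\cE^s([T,\infty))}$ is as small as we wish for
large $T\ge1$. By Proposition \ref{prop:finite}, $U^\eps\to U$ in $\cE^s([0,T])$. As $\cL$ fixes
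$\Theta_\infty$, the norm $\|V^\eps(T)-\Theta_\infty\|_s$ is small too, for small $\eps$.

If $\nu'>0$, then $\Theta_\infty=0$ and $\int\cN(U^\eps)\le C\|U^\eps\|^2_{\cE^s}$. A continuity
argument in \eqref{gron} shows that $U^\eps$ is global and that
$\|U^\eps\|_{\cE^s([T,\infty))}\le C\|U^\eps(T)\|_s$. If $\nu'=0$, we apply Proposition
\ref{prop:stab} from time $T$. In both cases, letting $\eps\to0$ and then $T\to\infty$ proves the
convergence.

The uniformity follows by contradiction. Along any sequence $\eps\to0$ we can extract convergent
data and weakly convergent filtered forces, to which the first part applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
By approximation and \eqref{diff} we may take $V(0)$ smooth. The solution is then smooth, by
\eqref{gron}. Fix $5/2<\sigma<s-1$. We work on the maximal interval $[0,T)$ on which
\begin{equation}\label{boot}
\|V\|_s\le\|\Theta\|_s+1,\qquad J:=\int_0^T\|v\|_\sigma\,dt\le1 .
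\end{equation}
Constants may depend on $\|\Theta\|_s$. We write $\omega\theta$ for $\omega(D)\theta$.

\emph{Step 1: damping of the density.} The quantity $X_a=-\eps(v_3|\theta)_a$ satisfies
\[
\dot X_a+\|\omega\theta\|_a^2=\|v_3\|_a^2+\eps\nu(v_3|\theta)_{a+\alpha}
+\eps\big[((\PP(v\cdot\nabla v))_3|\theta)_a+(v_3|v\cdot\nabla\theta)_a\big].
\]
By \eqref{v3}, $|(v_3|\theta)_{a+\alpha}|\le\|v\|_{a+2\alpha}\|\omega\theta\|_a$. For $a=-\alpha$
the bracket is at most $C\|v\|_0(\|\omega\theta\|_{-\alpha}+\|v\|_0)$, because $\nabla V$ is
bounded. For $a=s-\alpha>5/2$ it is at most $C\|v\|_a^2$. This follows from the skew-symmetry of
$v\cdot\nabla$ in $L^2$, the commutator estimate
$\|[\Lambda^a,v\cdot\nabla]f\|_0\le C\|v\|_a\|f\|_a$ of \cite{KP}, and the pressure estimate
$\|(1-\PP)(v\cdot\nabla v)\|_a\le C\|v\|_a^2$. Hence
\begin{equation}\label{cross}
\dot X_{-\alpha}+\tfrac12\|\omega\theta\|^2_{-\alpha}\le C\|v\|_\alpha^2,\qquad
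\dot X_{s-\alpha}+\tfrac12\|\omega\theta\|^2_{s-\alpha}
\le C\|v\|^2_{s-\alpha}+C\eps^2\|v\|^2_{s+\alpha}.
\end{equation}

\emph{Step 2: decay in $L^2$.} Let $\tilde\theta=\theta-\underline\theta$ and
$g=1+\eps\partial_3\underline\theta\in[\frac12,2]$. We have
$\partial_t\underline\theta=-\partial_3\underline{v_3\theta}$ and
$(\partial_t+v\cdot\nabla)\tilde\theta+\eps^{-1}gv_3=-\partial_t\underline\theta$. Therefore
\[
\ddt\int\big(|v|^2+\tilde\theta^2/g\big)+2\nu\|v\|_\alpha^2
=\int\tilde\theta^2(\partial_t+v_3\partial_3)(1/g)\le C\|v\|_\sigma\|\tilde\theta\|_0^2 .
\]
Here we used that $H^\sigma$ is an algebra, and that it embeds in $W^{2,\infty}$ for functions of
$x_3$ alone. Adding a small multiple of $X_{-\alpha}$ to the integral on the left gives an energy
$E\asymp\|v\|_0^2+\|\tilde\theta\|^2_0$. Put $\varkappa=(1+\alpha)/s$. By interpolation with
$H^s$,
\[
\|\omega\theta\|_{-\alpha}\ge c\|\tilde\theta\|_{-1-\alpha}\ge c\|\tilde\theta\|_0^{1+\varkappa}.
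\]
Thus $\dot E+c\|v\|^2_\alpha+cE^{1+\varkappa}\le C\|v\|_\sigma E$. Since $J\le1$,
\begin{equation}\label{decay}
E(t)+\int_t^T\|v\|_\alpha^2\le C\min\big(\delta^2,(1+t)^{-1/\varkappa}\big).
\end{equation}

\emph{Step 3: the $H^s$ bound.} Apply \eqref{sym} to $f=\theta$ with $\mu=r^s$; by symmetry we
take $|l|\le|n|$. The terms with $|k|\le|l|$ are bounded by $C\|v\|_\sigma\|V\|_s^2$, and so is
$(v\cdot\nabla v|v)_s$. In the other terms $|k|\sim|n|$, and \eqref{v3} gives
\[
|\hat v_k\cdot l|\le|\hat v_k|\big(|l_h|+\omega(k)|l|\big)
\le2|\hat v_k||l|\big(\omega(l)+\omega(n)\big).
\]
As $s-\alpha>5/2$, they contribute at most
$C\|\theta\|_s\|v\|_{s+\alpha}\|\omega\theta\|_{s-\alpha}$. So
\[
\ddt\|V\|_s^2+\nu\|v\|^2_{s+\alpha}\le C\|v\|_\sigma+C\|\omega\theta\|^2_{s-\alpha}.
\]
Add a large fixed multiple of the second inequality in \eqref{cross}. The term with $\eps^2$ is
absorbed for small $\delta$, and $\|v\|_{s-\alpha}$ is interpolated between $\|v\|_\alpha$ and
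$\|v\|_{s+\alpha}$. Integrating and using \eqref{decay}, we obtain
\begin{equation}\label{top}
\|V(t)\|_s^2+\frac\nu2\int_0^t\|v\|^2_{s+\alpha}\le\|\Theta\|_s^2+C\delta+CJ .
\end{equation}

\emph{Step 4: conclusion.} Let $b=(s+\alpha-\sigma)/s$. Then $b>\varkappa$ and
$\|v\|_\sigma\le\|v\|_\alpha^b\|v\|_{s+\alpha}^{1-b}$. H\"older's inequality on dyadic time
intervals, with \eqref{decay} and \eqref{top}, gives
\[
J\le C\sum_{j\ge0}2^{j/2}\min\big(\delta^2,2^{-j/\varkappa}\big)^{b/2}=o(1).
\]
By \eqref{top}, both bounds in \eqref{boot} are improved, so $T=\infty$. Since
$\|\partial_t\underline\theta\|_0\le C\|v\|_\sigma$, we have $\|V-\Theta\|_0=o(1)$ uniformly in
time. As $V$ is bounded in $H^s$, it follows that $(V|\Theta)_s=\|\Theta\|_s^2+o(1)$. Together
with \eqref{top}, this gives $\|V-\Theta\|_s=o(1)$.
\end{proof}

\section{Optimality and proof of Theorem \ref{thm:sharp}.}\label{sec:sharp}

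By Propositions \ref{prop:local} and \ref{prop:finite}, it suffices to construct solutions of
\eqref{S0} with $T^\star\le1$. They will be purely oscillating:
\[
U=\sum_\xi A_\xi\,e^+(\xi)e^{i\xi\cdot x}+\text{complex conjugate}.
\]

\subsection{A triad with a horizontal wave vector.}
Let $n=k+l$, with $k_3=-l_3\ne0$ and $\omega_k+\omega_l=1$, where $\omega_k=\omega(k)$. Assume
that $k_h,l_h,n_h\neq0$. Let $\chi$ be the cosine of the angle between $k_h$ and $l_h$. Put
\begin{equation}\label{Gamma}
\kappa=\Big(1+\frac2{\omega_k\omega_l}\Big)^{1/2},\qquad
\Gamma=\frac{k_3}{\sqrt8}(\omega_k-\omega_l)(\kappa\chi-1).
\end{equation}
We claim that this triad contributes to $\dot A_k,\dot A_l,\dot A_n$ the terms
\begin{equation}\label{3w}
-i\omega_k\Gamma A_n\overline{A_l},\qquad-i\omega_l\Gamma A_n\overline{A_k},\qquad
-i\Gamma A_kA_l .
\end{equation}
The proportionality to the frequencies is Hasselmann's relation \cite{Ha}.

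Indeed, the component of $B(e^{\sigma}(\xi)e^{i\xi\cdot x},e^{\sigma'}(\xi')e^{i\xi'\cdot x})$
along $e^+(\xi+\xi')$, for signs $\sigma,\sigma'$, is
\[
\tfrac i{\sqrt8}\,(\be(\xi)\cdot\xi')\big(\be(\xi')\cdot\be(\xi+\xi')+\sigma'\big).
\]
Here $\be(n)=e_3$ and $\be(-l)=\be(l)$. So the coefficient of $A_n\overline{A_l}$ in $\cQ(U,U)$ is
$i/\sqrt8$ times
\begin{multline*}
k_3\big(\be(k)\cdot\be(l)-1\big)+(\be(l)\cdot n)(1+\omega_k)\\
=k_3\Big[\omega_k\omega_l-S_kS_l\chi-1
+\Big(\omega_l+\chi\omega_k\frac{S_l}{S_k}\Big)(1+\omega_k)\Big],
\end{multline*}
where $S_k=(1-\omega_k^2)^{1/2}$. Since $S_k^2=\omega_l(1+\omega_k)$ and
$S_l^2=\omega_k(1+\omega_l)$, this equals $\sqrt8\,\omega_k\Gamma$. Exchanging $k$ and $l$ gives
the second term in \eqref{3w}. In the sum of these two coefficients the terms containing
$\be(k)\cdot\be(l)-1$ cancel, and what remains is the third coefficient.

\subsection{An infinite chain of triads.}
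Fix an integer $N\ge2$ and put $\lambda=\sqrt N$. Given parameters
$(r_0,c_0,c_1)\in\mathcal P=(0,\infty)\times(\frac12,\infty)^2$, set $r_{-1}=1$, $r_{j+2}=Nr_j$
and $c_{j+2}=c_j$. For even $j\ge0$, the \emph{primary} vectors of level $j$ are
$n=(\pm r_j,\pm r_{j-1},0)$. The \emph{secondary} vectors of level $j$ are
\[
k=\epsilon\Big(c_jr_j,\ \pm\frac{r_{j+1}+r_{j-1}}2,\ h_j\Big),\qquad
l=\epsilon\Big((1-c_j)r_j,\ \pm\frac{r_{j+1}-r_{j-1}}2,\ -h_j\Big),\qquad\epsilon=\pm1 .
\]
All signs are independent. For odd $j$ we exchange the first two coordinates. The number $h_j>0$
is the unique solution of $\omega_k+\omega_l=1$. It is analytic in the parameters, and
$h_{j+2}=Nh_j$. Note that $|k_h|>|l_h|>0$, so $\omega_k>\frac12>\omega_l$.

When $k$ and $l$ have the same $\epsilon$, their sum is a primary vector of level $j$ or $j+1$.
We call the corresponding triads, and their negatives, \emph{prescribed}. Each secondary vector of
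level $j$ is coupled to one primary vector of level $j$ and to one of level $j+1$. Each primary
vector of level $j$ is coupled to one pair of level $j$ and, if $j\ge1$, to one pair of level
$j-1$.

\begin{lemma}\label{lem:generic}
For a dense set of parameters the following holds. All these vectors are distinct and belong to
one lattice $\mathcal Z$. Every triad with two points in the set $\mathcal S$ of all
$\pm(\xi,\omega(\xi))$, with $\xi$ primary or secondary, is prescribed.
\end{lemma}

\begin{proof}
We first show that, for a pair $z=(\xi,\tau)$, $z'=(\xi',\tau')$ in $\mathcal S$ not belonging to
a prescribed triad, $z+z'\in\Sigma$ can only hold on a proper analytic subset of $\mathcal P$.
\begin{itemize}
\item For two primary vectors, $\tau+\tau'\in\{0,\pm2\}$, which is excluded.
\item Take a primary vector $n$ and a secondary vector $k$ of level $j$, say with $j$ even and
$\epsilon=1$. The condition is $|n_h-k_h|^2-|l_h|^2=0$. Its left side has derivative
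$2r_j(r_j-n_1)$ in $c_j$. If $n_1=r_j$, the condition says that $n-k$ is one of the vectors $l$,
and the triad is prescribed. The same argument applies with $k$ and $l$ exchanged.
\item Take two secondary vectors whose levels have the same parity, say even. If
$\xi_3+\xi_3'=0$, the levels coincide and we need $\tau+\tau'=\pm1$, so the triad is prescribed.
Otherwise let $c_0\to\infty$. Then $(\xi+\xi')/c_0$ tends to a nonzero multiple of
$(1,0,\sqrt3)$. So $\omega(\xi+\xi')\to\frac12$, whereas $|\tau+\tau'|$ tends to $0$ or $1$.
\item Take $\xi$ secondary of even level and $\xi'$ secondary of odd level. As $c_0\to\infty$,
$\omega(\xi+\xi')\to\frac12$, whereas $|\tau+\tau'|\to|\tau'\pm\frac12|\neq\frac12$. Excluding
these relations also excludes coincidences between secondary vectors of different parities.
\end{itemize}
The four secondary frequencies differ from $\frac12$ and tend to $\frac12$ as
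$c_0,c_1\to\infty$. So on a dense open subset of $\mathcal P$ no frequency in $\mathcal S$ is
twice another, and thus $|\tau+\tau'|\ne|\tau|$. On the other hand
$\omega(\xi+\xi')-|\tau|\to0$ as $|\xi'|/|\xi|\to0$. Locally in this open set, therefore, only
pairs whose levels differ by a bounded amount can resonate. Up to dilation by powers of $N$ there
are finitely many such pairs. Hence all unwanted relations fail on a dense open set.

The vectors lie in a lattice $\mathcal Z$ as soon as $c_0$, $c_1$ and $h_1/h_0$ are rational. Now
$h_0$ is strictly increasing in $r_0$ and independent of $c_1$, while $h_1/c_1\to\sqrt3N$ as
$c_1\to\infty$. So the analytic function $\partial_{r_0}(h_1/h_0)$ is not identically zero.
Consequently $(h_1/h_0,c_0,c_1)$ are local coordinates on a dense open set, and the lemma
follows.
\end{proof}

Take such parameters. Let $\Gamma_j$ and $\Gamma_j'$ be the values of \eqref{Gamma} for secondary
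vectors of level $j$ with $\epsilon=1$, when $k+l$ has level $j$ and $j+1$ respectively. In our
two applications they will be nonzero. Put
\[
g_j=\sqrt{\omega_k\omega_l}\,|\Gamma_j|\asymp\lambda^j,\qquad
\rho_j=|\Gamma_j'/\Gamma_j|=\rho_{j+2}.
\]
Choose signs $\sigma_j,\sigma_j'$ recursively so that
$\sigma_j\sigma'_j\Gamma_j>0>\sigma_{j+1}\sigma_j'\Gamma_j'$. Consider the fields whose only
nonzero amplitudes are, at each level $j$,
\[
A_n=i\sigma_jp_j,\qquad A_k=\sqrt{\omega_k}\,(x_j-y_j),\qquad
A_l=\epsilon\sigma_j'\sqrt{\omega_l}\,(x_j+y_j),\qquad p_j,x_j,y_j\in\R .
\]
By Proposition \ref{prop:split}, Lemma \ref{lem:generic} and \eqref{3w}, this closed subspace is
preserved by $U\mapsto\cQ(U,U)$. It is also preserved by $\bar\D$ and by truncation to balls. So
it is invariant for \eqref{S0} when the force belongs to it. For a force with $x_j$ components
$f_j$ and no others, \eqref{S0} becomes
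\begin{equation}\label{chain}
\left\{\begin{aligned}
\dot x_j&=(w_j-d_j)x_j+\delta_jy_j+f_j,\qquad w_j:=g_j(p_j-\rho_jp_{j+1}),\\
\dot y_j&=-(w_j+d_j)y_j+\delta_jx_j,\\
\dot p_j&=-g_j(x_j^2-y_j^2)+\rho_{j-1}g_{j-1}(x_{j-1}^2-y_{j-1}^2)-b_jp_j ,
\end{aligned}\right.
\end{equation}
with $x_{-1}=y_{-1}=0$. Here $d_j+\delta_j=d(|k|)$, $d_j-\delta_j=d(|l|)$ and $b_j=d(|n|)$. Thus
\[
0\le\delta_j\le d_j,\qquad d_j+b_j\le C\lambda^{2\alpha_+j}.
\]
In particular $x_j$ and $y_j$ stay nonnegative if they are so initially and $f_j\ge0$.

At the symmetric parameters $(\lambda,c,c)$, consecutive levels are similar with ratio $\lambda$.
There $g_{j+1}=\lambda g_j$, and $\rho_j=\rho(c)$ does not depend on $j$. We shall choose
parameters from Lemma \ref{lem:generic} close to a symmetric point.

\subsection{Blow-up without a force.}
Let $\alpha_+<1/3$ and $N=2$. At the symmetric point, level $0$ has $k_h=(c\sqrt2,\frac32)$ and
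$l_h=((1-c)\sqrt2,\mp\frac12)$. Hence, for $\frac23\le c\le1$,
\[
\rho(c)=\frac{\big|\frac34+2c(1-c)-y\big|}{\frac34-2c(1-c)+y},\qquad y=\frac{|k_h||l_h|}{\kappa}.
\]
Clearly $\rho(1)<1$. At $c=\frac23$ we have $|k_h|^2/|l_h|^2=\frac{113}{17}$. This exceeds
$\frac{32}5$, the ratio corresponding to $\omega_k=\frac23$. So $\omega_k\omega_l<\frac29$,
$\kappa^2>10$ and $y<\frac{14}{36}$, whence $\rho(\frac23)>\frac{29}{25}>2^{1/6}$. Therefore
$\rho(c)=\lambda^{1/3}$ for some $c$. We can thus choose the parameters so that
$\rho=\sqrt{\rho_0\rho_1}$ satisfies
\begin{equation}\label{window}
\lambda^{4\alpha_+-1}<\rho<\lambda^{1-2\alpha_+}.
\end{equation}

Take $f_j=0$ and the smooth datum $p_0=A\ge2$, $p_j=0$ for $j\ge1$, $x_j=y_j=e^{-j^2}$. Suppose
that $T^\star>1$. The solution is then smooth on $[0,1]$, by \eqref{gron}. The energy inequality
gives $x_j,y_j\le CA$. Positivity gives $\dot x_j\ge(w_j-d_j)x_j$ and
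$\dot y_j\ge-(w_j+d_j)y_j$. Hence, for $t\le1$,
\[
\Big|\int_0^tw_j\Big|\le d_j+j^2+\log(CA)\le C\lambda^{2\alpha_+j}\log A .
\]
Let $q_j=\int_0^tp_j$ and $\pi_j=\rho_0\cdots\rho_{j-1}\asymp\rho^j$. Then
$\pi_jq_j-\pi_{j+1}q_{j+1}=\pi_jg_j^{-1}\int_0^tw_j$, and $\pi_jq_j\to0$ by smoothness. Summing
from $j$ to infinity and using the upper bound in \eqref{window}, we get
\[
|q_j|\le C\lambda^{(2\alpha_+-1)j}\log A .
\]
On the other hand the quadratic terms cancel in $\sum\dot p_j/\pi_j$, so
$\sum(p_j+b_jq_j)/\pi_j=A$. Integrating over $[0,1]$ and using the lower bound in
\eqref{window},
\[
A\le C\log A\sum_j\rho^{-j}\lambda^{(4\alpha_+-1)j}\le C\log A .
\]
This is false for large $A$, which proves Theorem \ref{thm:sharp}(ii). \qed

\subsection{Blow-up with a force.}\label{sec:forced}
Let $\alpha_+<1/2$, $\eta=(1-2\alpha_+)/6$ and $M=m+3$. Choose $N$ so large that
$\lambda^\eta\ge2$ and $\lambda\ge2000M/\eta$. As $c\to\infty$, both values of $\chi$ tend to $-1$
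and $\kappa\to3$, so $\rho(c)\to1$. We can therefore fix parameters with
\[
\tfrac12\le\rho_j\le2,\qquad g_{j+1}\ge\lambda g_j/2 .
\]
Initially $p_{j_0}=1$ and all other unknowns vanish. The integer $j_0$ is large, and $o(\cdot)$
refers to $j_0\to\infty$, uniformly in $j\ge j_0$. We construct times
$0=t_{j_0}<t_{j_0+1}<\dots$, and use the notation
\[
L_j=j\log\lambda,\qquad P_j=p_j(t_j),\qquad\Delta_j=\frac{10ML_j}{g_jP_j},\qquad
f_j=g_jP_j^2e^{-ML_j}\mathbf 1_{[t_j,t_{j+1})}.
\]
The unknowns $x_j,y_j,p_{j+1}$ vanish until time $t_j$, so each stage is finite-dimensional. We
shall achieve
\begin{equation}\label{ind}
t_{j+1}-t_j\le\tfrac12\Delta_j,\qquad\tfrac12P_j\le P_{j+1}\le2P_j,\qquad
x_j(t_{j+1}),\ y_j(t_{j+1})\le P_je^{-\eta L_j}.
\end{equation}
Assume this for $j<J$, and keep $f_J$ switched on provisionally until $T=t_J+\Delta_J$. For $j<J$
we have $\Delta_{j+1}\le8\Delta_j/\lambda$. So $T\le t_j+\Delta_j$ for all $j\le J$.

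\emph{Step 1: the lower levels stay quiet.} Let $E_j^2=\sum_{i\ge j}(p_i^2+x_i^2+y_i^2)$. We claim
that on $[t_j,T]$, for $j_0\le j\le J$,
\begin{equation}\label{quiet}
x_{j-1}^2+y_{j-1}^2\le4P_j^2e^{-\eta L_{j-1}},\qquad E_j\le2P_j .
\end{equation}
The first bound is trivial for $j=j_0$. It implies the second. Indeed $E_j(t_j)=P_j$ and
\[
\dot E_j\le2g_{j-1}(x_{j-1}^2+y_{j-1}^2)+\sum_{i\ge j}f_i,
\]
and the right side has integral at most
$CP_jL_je^{-\eta L_{j-1}}+C\sum_{i=j}^JP_iL_ie^{-ML_i}=o(P_j)$. The second bound in turn gives
$|w_j|\le6g_jP_j$. So for $j<J$, on $[t_{j+1},T]$,
\[
x_j^2+y_j^2\le2P_j^2\exp\big(-2\eta L_j+12g_jP_j\Delta_{j+1}\big)
\le2P_j^2\exp\big(-2\eta L_j+960ML_j/\lambda\big)\le P_j^2e^{-\eta L_j}.
\]
This implies the first bound for $j+1$, and \eqref{quiet} follows by induction.

\emph{Step 2: the transfer.} Use the time $\tau=g_JP_J(t-t_J)\in[0,10ML]$, where $L=L_J$. Put
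$(x,y,p,q)=(x_J,y_J,p_J,p_{J+1})/P_J$, $\rho=\rho_J$ and $w=p-\rho q$. By \eqref{quiet}, these
four unknowns are bounded by $2$, and
\begin{align*}
x'&=(w-d)x+\delta y+e^{-ML},&y'&=-(w+d)y+\delta x,\\
p'&=-(x^2-y^2)+o(1/L),&q'&=\rho(x^2-y^2)+o(1/L).
\end{align*}
Here $0\le\delta\le d\le Ce^{-5\eta L}$, because $P_J\ge2^{-J}$. Differentiating the three
quantities below shows that, on the whole interval,
\begin{equation}\label{cons}
\rho p+q=\rho+o(1),\qquad w^2+(1+\rho^2)(x^2+y^2)=1+o(1),\qquad xy\le e^{-4\eta L}.
\end{equation}
Initially $w=1$. As long as $w\ge\frac12$, we have $x'\ge x/3+e^{-ML}$ and $y'\le2\delta$. Since
$x\le2$, the function $w$ reaches $\frac12$ at a time $\tau_1\le3ML$. At that time $y=o(1)$, so
$x\ge\frac13$ by \eqref{cons}.

From then on, as long as $x\ge e^{-\eta L}$, \eqref{cons} gives $y\le e^{-3\eta L}$. Hence
\[
w'=w^2-1+o(1),\qquad(\log x)'=w+o(1).
\]
During this phase, therefore, $w\le\frac12$. After time $\tau_1+2$ we even have $w\le-\frac12$ and
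$(\log x)'\le-\frac13$. So $x$ comes down to $e^{-\eta L}$ at a time $\tau_2\le5ML$. By
\eqref{cons}, $w(\tau_2)=-1+o(1)$, and
\[
q(\tau_2)=\frac{(\rho p+q)-\rho w}{1+\rho^2}=\frac{2\rho}{1+\rho^2}+o(1)\in[\tfrac12,2].
\]
We let $t_{J+1}$ correspond to $\tau_2$ and switch $f_J$ off there. This proves \eqref{ind} for
$j=J$.

The times $t_j$ stay below $\Delta_{j_0}<1$. At most one $f_j$ is nonzero at any time, and
$f_j\le C\lambda^j4^j\lambda^{-Mj}\le C\lambda^{-(m+1)j}$. So
$\|F\|_{L^\infty(0,1;H^m)}\le C\lambda^{-j_0}\le1$. Finally
$\|U(t_j)\|_s\ge c\lambda^{sj}2^{-j}\to\infty$. Hence $T^\star<1$, which proves Theorem
\ref{thm:sharp}(i). \qed

\end{document}
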